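\documentclass{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\NFOP}{\mathrm{NFOP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\ded}{\operatorname{ded}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Ub}{\bar{U}}
\newcommand{\Vb}{\bar{V}}
\newcommand{\xb}{\bar{x}}

\begin{document}

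\title{The Unstable Formula Theorem in Higher Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula is stable exactly when it has few types, and exactly when its types are definable. Terry and Wolf proposed the functional order property $\FOP_k$ as the obstruction to stability in arity $k+1$, on the evidence of hypergraph regularity.

We show that it meets both classical criteria, for every $k$. The part of a type is played by the iterated limit of a formula $\varphi(x_1,\dots,x_k;z)$ along $k$ ultrafilters. We prove that $\varphi$ is $\NFOP_k$ if and only if every such limit is definable from limits of lower order, and if and only if, on a model of size $\kappa$, at most $\kappa$ limits share the same lower-order data. Otherwise the number of such limits is $\ded\kappa$ or $2^\kappa$, according as $\varphi$ is $k$-dependent or not.

We also show that $\varphi$ is $k$-dependent if and only if its $(k+1)$-fold limit is determined by limits of lower order, and we extend to every arity the Shelah--Keisler classification of stability functions into six kinds. All of this follows from an exact, measure-free counterpart of the hypergraph regularity and counting lemmas.
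\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable regularity lemma of Malliaris and Shelah \cite{MS} partitions a graph with no long half-graph into few parts, so that every pair of parts is nearly complete or nearly empty. Behind this approximate statement lies an exact one. Let $M$ be a structure, $\varphi(x;z)$ a formula, and $U$ an ultrafilter on $M^x$. The \emph{limit} of $\varphi$ along $U$ is the set of $c\in M^z$ such that $\varphi(a;c)$ holds for $U$-almost all $a$. These limits are the $\varphi$-types over $M$. Write $\ded\kappa$ for the supremum of the number of initial segments of a linear order of size at most $\kappa$, so that $\kappa<\ded\kappa\leq 2^\kappa$ for infinite $\kappa$.

\begin{theorem}[Shelah \cite{ShCT}]\label{thm:shelah}
Suppose $\varphi(x;z)$ is a formula in a theory $T$, and $\kappa\geq|T|$. Then one of the following holds.
\begin{enumerate}
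\item $\varphi$ is stable. In this case, every $\varphi$-type over a model is definable, and there are at most $\kappa$ of them over a model of size $\kappa$.
\item $\varphi$ is unstable and $\NIP$. In this case, some $\varphi$-type is not definable, and the supremum of the number of $\varphi$-types over models of size $\kappa$ is $\ded\kappa$.
\item $\varphi$ has $\IP$. In this case, there are $2^\kappa$ many $\varphi$-types over some model of size $\kappa$.
\end{enumerate}
\end{theorem}

Stability was first defined by counting types, and definability of types is the source of much of its usefulness.

In arity $k+1$, the counterpart of $\NIP$ is Shelah's $k$-dependence \cite{ShSD}, also called $\NIP_k$ or bounded $\VC_k$-dimension. Chernikov and Towsner \cite{CT1} proved a regularity lemma for it. Terry and Wolf \cite[Question 1.4]{TW} asked for the corresponding generalization of stability. They introduced the functional order property $\FOP_k$, and proved that a hereditary property of $3$-graphs is $\NFOP_2$ if and only if its irregular triads can be confined to few triples of vertex parts. They also found other candidates, and the picture is further complicated by the examples in \cite{CT2}. Abd Aldaim, Conant and Terry \cite{ACT} then characterized $\NFOP_k$ for all $k$ by a collapse of generalized indiscernibles.

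Much less is known about analogues of Theorem \ref{thm:shelah}. Over finite sets, there are counting criteria for $\NIP_k$ \cite{CPT,CH3}. Over infinite sets, criteria are known only for $k=2$. They count the types realized cofinally along an indiscernible sequence, and are due to Chernikov and Hempel \cite{CH2} for $\NIP_2$ and to \cite{ACT} for $\NFOP_2$. Chernikov and Hempel remark in \cite{CH3} that their criterion seems to have no natural extension to larger $k$. To our knowledge, no form of definability of types has been proved for $\NFOP_k$ with $k\geq2$.

\begin{problem}\label{prob:main}
Prove an analogue of Theorem \ref{thm:shelah} for $\NFOP_k$ and $\NIP_k$, for every $k$.
\end{problem}

The literal analogue is false. If $R$ is the edge relation of the random graph, then $R(x_1,z)$ is $\NFOP_2$ as a formula in $(x_1,x_2;z)$, yet it has $2^\kappa$ types. This complexity is of lower arity, and has to be discounted. In a regular decomposition of a $3$-graph one does so by working inside a fixed triad. We use the following exact substitute for a triad.

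Given ultrafilters $U_1,\dots,U_k$ on $M$, let the quantifier $Q_i$ mean ``for $U_i$-almost all''. The \emph{limit} of $\varphi(x_1,\dots,x_k;z)$ is the set defined by
\[
Q_kx_k\cdots Q_1x_1\ \varphi(x_1,\dots,x_k;z).
\]
A formula built from $\exists,\forall,Q_1,\dots,Q_k$ is of \emph{lower order} if it never nests all $k$ of the quantifiers $Q_i$. The \emph{fibre} of $(U_1,\dots,U_k)$ is the set of limits of $\varphi$ that arise when the ultrafilters are changed without changing the meaning of any lower-order formula. When $k=1$, lower order means first order, and the fibre is the set of all $\varphi$-types. Our main theorem solves Problem \ref{prob:main}.

\begin{theorem}\label{thm:intro}
Suppose $\varphi(x_1,\dots,x_k;z)$ is a formula in a theory $T$, and $\kappa\geq|T|$. Then one of the following holds.
\begin{enumerate}
\item $\varphi$ is $\NFOP_k$. In this case, every limit of $\varphi$ is defined by a lower-order formula with parameters, and fibres over models of size $\kappa$ have size at most $\kappa$.
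\item $\varphi$ has $\FOP_k$ and is $\NIP_k$. In this case, some limit of $\varphi$ is not so definable, and the supremum of the sizes of fibres over models of size $\kappa$ is $\ded\kappa$.
\item $\varphi$ has $\IP_k$. In this case, some fibre over a model of size $\kappa$ has size $2^\kappa$.
\end{enumerate}
\end{theorem}

Thus $\NFOP_k$ answers the question of Terry and Wolf by the same tests that single out stability. There is no measure in the statement, no error set, and no assumption that the ultrafilters commute.

The theorem comes from a complete description of the set systems that occur inside fibres (Theorem \ref{thm:transfer}). This description reduces questions in arity $k+1$ to questions about ordinary set systems, and we use it twice more. First, we show that a relation is $\NIP_k$ exactly when its $(k+1)$-fold limit is determined by lower-order data. Second, we show that the six stability functions of Shelah and Keisler \cite{ShCT,K1,K2} are the only ones in any arity. This gives higher arity notions of superstability and $\omega$-stability.

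\section{Formal statements of problems and results}\label{sec:statements}

Throughout, $k\geq1$, $L$ is a first-order language, and $T$ is a consistent $L$-theory. We do not assume that $T$ is complete, so it may be the universal theory $T_\calH$ of a hereditary hypergraph property $\calH$. We write $|L|$ for the number of $L$-formulas, and $[n]=\{1,\dots,n\}$. We fix finite tuples of variables $x_1,\dots,x_k$ and put $\xb=(x_1,\dots,x_k)$. The letter $\Phi$ denotes a set of $L$-formulas $\varphi(\xb;z)$, where the finite tuple $z$ may depend on $\varphi$. When $\Phi=\{\varphi\}$ we just write $\varphi$.

\subsection{Iterated limits and lower-order formulas}

\begin{definition}[Systems]
A \emph{system} on an $L$-structure $M$ is a tuple $\Ub=(U_1,\dots,U_k)$, where $U_i$ is an ultrafilter on $M^{x_i}$. We extend first-order logic by quantifiers $Q_1,\dots,Q_k$, where $Q_i$ binds a tuple of the same length as $x_i$, and
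\[
(M,\Ub)\models Q_ix\,\theta(x,b)\iff\{a:(M,\Ub)\models\theta(a,b)\}\in U_i .
\]
\end{definition}

\begin{definition}[Lower order]
For $j\in[k]$, let $\calL_j$ be the set of formulas in which no branch of the parse tree contains all of $Q_1,\dots,Q_j$. Put $\calL_0=\emptyset$. A formula is of \emph{lower order} if it is in $\calL_k$. We write $\Ub\sim\Vb$ if every lower-order formula defines the same set in $(M,\Ub)$ as in $(M,\Vb)$.
\end{definition}

For example, when $k=2$ a formula is of lower order if neither of $Q_1,Q_2$ occurs in the scope of the other. Each may occur in its own scope, and first-order quantifiers may be used freely.

\begin{definition}[Limits and fibres]
Let $\Phi(M)$ be the set of pairs $(\varphi,c)$ with $\varphi(\xb;z)\in\Phi$ and $c\in M^z$. The \emph{limit} of $\Phi$ along $\Ub$ is
\[
\lim\nolimits_{\Ub}\Phi=\{(\varphi,c)\in\Phi(M):(M,\Ub)\models Q_kx_k\cdots Q_1x_1\,\varphi(\xb;c)\}.
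\]
For a single formula we regard this as a subset of $M^z$. The \emph{fibre} of $\Ub$ is $\calF_\Phi(M,\Ub)=\{\lim_{\Vb}\Phi:\Vb\sim\Ub\}$. For $\kappa\geq|L|$, we put
\[
g_\Phi(\kappa)=\sup\{|\calF_\Phi(M,\Ub)|:M\models T,\ |M|\leq\kappa,\ \Ub\text{ a system on }M\}.
\]
\end{definition}

In the usual language, $\lim_{\Ub}\Phi$ is the $\Phi$-type over $M$ of $(a_1,\dots,a_k)$, where $a_i$ realizes over $Ma_1\dots a_{i-1}$ the coheir given by $U_i$. So the limits are the types of coheir-independent $k$-tuples.

\begin{example}
Let $F$ be a $k$-ary function. The limit of $F(\xb)=z$ has at most one element, so it is definable, although a parameter may be needed. In a linear order, the limit of $z<F(\xb)$ is an initial segment. If $(E_z)$ is a definable family of equivalence relations, then
\[
Q_2y\,Q_1x\ (xE_zy)\iff\exists u\,\big(Q_1x\,(xE_zu)\wedge Q_2y\,(yE_zu)\big),
\]
and the right side is of lower order.
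\end{example}

\begin{definition}[$\IP_k$ and $\FOP_k$]\label{def:fop}
We say $\varphi(\xb;z)$ \emph{realizes} $R\subseteq[n]^{k+1}$ if some model of $T$ contains tuples $a_{j,t}$ and $c_m$ (for $j\in[k]$ and $t,m\in[n]$) such that $\varphi(a_{1,t_1},\dots,a_{k,t_k};c_m)$ holds if and only if $(t_1,\dots,t_k,m)\in R$.
\begin{enumerate}
\item $\varphi$ has $\IP_k$ if it realizes every $R\subseteq[n]^{k+1}$, for every $n$.
\item $\varphi$ has $\FOP_k$ if it realizes $\{(\bar t,m):m\leq f(\bar t)\}$ for every $n$ and every $f:[n]^k\to[n]$.
\end{enumerate}
Otherwise $\varphi$ is $\NIP_k$, respectively $\NFOP_k$.
\end{definition}

These agree with the original definitions; see \cite{CPT} and \cite[Section 2.1]{ACT}.

\subsection{Statements of problems}

Problem \ref{prob:main} now divides into three concrete parts.

\begin{problem}\label{prob:parts}
Fix $T$ and $k$.
\begin{enumerate}
\item Characterize the formulas whose limits are lower-order definable with parameters.
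\item Characterize the formulas whose limits are determined by lower-order data.
\item Determine the possible functions $g_\Phi$.
\end{enumerate}
\end{problem}

\subsection{Statements of results}

We begin with part (1). Trees are recalled in Section \ref{sec:prelims}. The greatest height of a tree in a set system is its Shelah $2$-rank, or Littlestone dimension.

\begin{theorem}\label{thm:fop}
The following are equivalent for a formula $\varphi(\xb;z)$.
\begin{enumerate}
\item $\varphi$ is $\NFOP_k$.
\item There are finitely many lower-order formulas such that, for every system $\Ub$ on every $M\models T$, one of them defines $\lim_{\Ub}\varphi$ with parameters from $M$.
\item For every system $\Ub$ on every $M\models T$, some lower-order formula defines $\lim_{\Ub}\varphi$ with parameters from $M$.
\item $g_\varphi(\kappa)\leq\kappa$ for all $\kappa\geq|L|$.
\item $g_\varphi(\kappa)<\ded\kappa$ for some $\kappa\geq|L|$.
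\item For some $d$, no fibre of $\varphi$ over a model of $T$ contains a $d$-tree.
\end{enumerate}
\end{theorem}

Limits commute with Boolean operations, so (3) shows at once that $\NFOP_k$ formulas are closed under Boolean combinations. This was proved for $k=2$ in \cite[Appendix D]{TW} using hypergraph regularity, and for all $k$ in \cite{ACT} using structural Ramsey theory.

When $k=2$, the definability can be stated without the quantifiers $Q_i$. It says that the set cut out of a model by an independent pair is definable from sets cut out by its two members separately.

\begin{corollary}\label{cor:two}
Suppose $\varphi(x,y;z)$ is $\NFOP_2$ and $M\models T$. Let $q(y)$ be a global type finitely satisfiable in $M$, with Morley sequence $(b_i)_{i<\omega}$ over $M$. Let $a$ be any tuple, and let $b$ realize $q$ over $Ma$. Then $\{c\in M^z:\ \models\varphi(a,b;c)\}$ is definable with parameters in the expansion of $M$ by the trace on $M$ of $\varphi(a,y;z)$ and the traces on $M$ of the formulas with parameters in $(b_i)_{i<\omega}$.
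\end{corollary}

The next theorem completes Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:nip}
A formula $\varphi(\xb;z)$ is $\NIP_k$ if and only if its fibres over models of $T$ have uniformly bounded $\VC$-dimension. Moreover, for all $\kappa\geq|L|$ the following hold.
\begin{enumerate}
\item If $\varphi$ is $\NIP_k$ and has $\FOP_k$, then $g_\varphi(\kappa)=\ded\kappa$.
\item If $\varphi$ has $\IP_k$, then $g_\varphi(\kappa)=2^\kappa$, and the supremum is attained.
\end{enumerate}
\end{theorem}

In particular, by the Sauer--Shelah lemma, a fibre of an $\NIP_k$ formula has polynomially many traces on finite sets.

We turn to part (2) of Problem \ref{prob:parts}. We say that $\varphi$ has \emph{uniformly $\NIP_{k-1}$ slices} if there are $n$ and $R\subseteq[n]^k$ such that no model of $T$ contains tuples $a_{j,t}$ and $c$ with $\varphi(a_{1,t_1},\dots,a_{k,t_k};c)\Leftrightarrow\bar t\in R$ for all $\bar t\in[n]^k$.

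\begin{theorem}\label{thm:unique}
The following are equivalent for a formula $\varphi(\xb;z)$.
\begin{enumerate}
\item $\varphi$ has uniformly $\NIP_{k-1}$ slices.
\item There is one lower-order formula, without parameters, that defines $\lim_{\Ub}\varphi$ for every system $\Ub$ on every $M\models T$.
\item Every fibre of $\varphi$ over a model of $T$ is a singleton.
\end{enumerate}
In particular, $\psi(x_1,\dots,x_{k+1})$ is $\NIP_k$ if and only if $Q_{k+1}x_{k+1}\cdots Q_1x_1\psi$ is equivalent, in all systems of $k+1$ ultrafilters on models of $T$, to a lower-order sentence.
\end{theorem}

For $k=1$, the last assertion is a form of the fact that in $\NIP$ theories a coheir is determined by its Morley sequence; see \cite[Lemma 2.5]{HP} and \cite[Proposition 4.12]{KS}. Kaplan and Shelah \cite{KS} also obtain a trichotomy by counting the coheirs of a fixed type in an $\NIP$ theory. Our fibres are finer than theirs, since the Morley sequences are fixed too.

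Combining these results with \cite[Theorem 1.7 and Chapter 4]{TW} identifies the exact statements behind the two tame regularity lemmas for $3$-graphs.

\begin{corollary}
Suppose $\calH$ is a hereditary $3$-graph property, $T=T_\calH$, and $E(x_1,x_2;z)$ is the edge relation.
\begin{enumerate}
\item $\calH$ admits linear $\mathrm{disc}_{2,3}$-error if and only if every twofold limit of $E$ is lower-order definable with parameters.
\item $\calH$ is $\mathrm{disc}_{2,3}$-homogeneous if and only if the threefold limit of $E$ is equivalent to a lower-order sentence.
\end{enumerate}
\end{corollary}

For countable languages, part (3) of Problem \ref{prob:parts} has the following answer.

\begin{theorem}\label{thm:six}
Suppose $L$ is countable, and let $h(\kappa)=\kappa+g_\Phi(\kappa)$ for infinite $\kappa$.
\begin{enumerate}
\item If every formula in $\Phi$ is $\NFOP_k$, then $h$ is one of the functions $\kappa$, $\kappa+2^{\aleph_0}$, $\kappa^{\aleph_0}$.
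\item If every formula in $\Phi$ is $\NIP_k$ and some has $\FOP_k$, then $h$ is one of the functions $\ded\kappa$, $(\ded\kappa)^{\aleph_0}$.
\item Otherwise $h(\kappa)=2^\kappa$.
\end{enumerate}
For every $k$, each of the six functions occurs for some $T$ and $\Phi$.
\end{theorem}

Everything above is deduced from Theorem \ref{thm:transfer}. It rests on the next definition, which is modelled on the encodings of \cite[Section 6.1]{TW}.

\begin{definition}[Free patterns]\label{def:free}
A \emph{pattern} consists of a set $I$, a formula $\varphi_i\in\Phi$ for each $i\in I$, and a nonempty family $S\subseteq\calP(I)$. It is \emph{free over} tuples $(c_i)_{i\in I}$ in $M$ if for every finite $I_0\subseteq I$, every $n$ and every $f:[n]^k\to S$, there are $a_{j,t}\in M^{x_j}$ with
\begin{equation}\label{eq:free}
M\models\varphi_i(a_{1,t_1},\dots,a_{k,t_k};c_i)\iff i\in f(\bar t)\qquad(i\in I_0,\ \bar t\in[n]^k).
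\end{equation}
It is \emph{admitted} if it is free over some tuples in some model of $T$.
\end{definition}

In other words, the members of $S$ can be placed in the cells of a $k$-dimensional grid in any way we please.

\begin{theorem}\label{thm:transfer}
Suppose $M$ is an $L$-structure.
\begin{enumerate}
\item Every fibre $\calF_\Phi(M,\Ub)$, regarded as a pattern with index set $\Phi(M)$, is free over the corresponding tuples of $M$.
\item Suppose $(I,S)$ is free over $(c_i)_{i\in I}$ in $M$. Then there are a structure $N$ with $(N,c_i)_{i\in I}\equiv(M,c_i)_{i\in I}$ and $|N|\leq|I|+|L|$, and a system $\Ub$ on $N$, such that every $s\in S$ equals $\{i:(\varphi_i,c_i)\in X\}$ for some $X\in\calF_\Phi(N,\Ub)$.
\end{enumerate}
Consequently $g_\Phi(\kappa)=\sup\{|S|:(I,S)\text{ is admitted and }|I|\leq\kappa\}$.
\end{theorem}

Part (1) plays the role of the regularity and counting lemmas together. It says that whatever can vary within one lower-order cell can be arranged arbitrarily on a grid. Part (2) says that nothing more can be said about a fibre.

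\subsection{Outline of paper}

Section \ref{sec:prelims} collects classical facts and two lemmas on modifying a system. In Sections \ref{sec:lists} and \ref{sec:construct} we prove the two parts of Theorem \ref{thm:transfer}. Section \ref{sec:fop} contains the proofs of Theorems \ref{thm:fop}, \ref{thm:nip} and \ref{thm:unique} and of Corollary \ref{cor:two}. Section \ref{sec:six} proves Theorem \ref{thm:six}.

\subsection{Summary of open problems}

Our results are qualitative, and give no new bounds for regular decompositions of finite hypergraphs. We also leave open the following.
\begin{enumerate}
\item Do the limits of an $\NIP_k$ formula have uniform lower-order definitions over finite sets, with parameters from the finite set?
\item Develop canonical bases and a forking calculus for $\NFOP_k$ from Theorem \ref{thm:fop}.
\item Describe the groups for which, with $\Phi$ the set of all formulas, $h$ is one of the first two functions in Theorem \ref{thm:six}.
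\end{enumerate}

\section{Preliminaries}\label{sec:prelims}

\subsection{Set systems}

Let $S\subseteq\calP(I)$. An \emph{$\ell$-ladder} in $S$ consists of $i_1,\dots,i_\ell\in I$ and $s_1,\dots,s_\ell\in S$ such that $i_u\in s_v$ if and only if $u\leq v$. A \emph{$d$-tree} in $S$ consists of points $i_\eta\in I$, for $\eta\in2^{<d}$, such that for every $\rho\in2^d$ some $s\in S$ satisfies $i_{\rho|m}\in s\Leftrightarrow\rho(m)=1$ for all $m<d$.

\begin{fact}[Shelah {\cite[Chapter II]{ShCT}}; see also Hodges \cite{Ho}]\label{fact:classical}
Let $S\subseteq\calP(I)$, where $|I|\leq\kappa$ and $\kappa$ is infinite.
\begin{enumerate}
\item For every $\ell$ there is $d$, depending only on $\ell$, such that if $S$ contains a $d$-tree then it contains an $\ell$-ladder. For every $d$ there is $\ell$ for which the converse holds.
\item If $|S|>\kappa$, then $S$ contains $\ell$-ladders for all $\ell$.
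\item If $|S|>\ded\kappa$, then $S$ shatters arbitrarily large finite sets.
\end{enumerate}
\end{fact}

Parts (2) and (3) are the upper bounds in Theorem \ref{thm:shelah}, applied to the structure $(I,S,\in)$. We also use that $\kappa^{\aleph_0}\leq\ded\kappa$. This is witnessed by the lexicographic order on the eventually zero sequences in $\kappa^\omega$.

\subsection{Admitted patterns}

\begin{lemma}\label{lem:compact}
A pattern $(I,S)$ is admitted if and only if, for every finite $I_0\subseteq I$, every $n$ and every $f:[n]^k\to S$, some model of $T$ contains tuples $a_{j,t}$ and $c_i$ satisfying \eqref{eq:free}.
\end{lemma}
\begin{proof}
One direction is trivial. For the other, add constants for the $c_i$. Freeness is then expressed by one existential statement for each triple $(I_0,n,f)$. Given finitely many triples, take the union of the sets $I_0$, and place the functions $f$ as diagonal blocks of a single function $[n']^k\to S$. A realization of this function satisfies all the given statements. Now apply compactness.
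\end{proof}

So whether a pattern is admitted depends only on its traces on finite sets. It is also clear that subfamilies of admitted patterns are admitted, as are their pullbacks along maps $I'\to I$ that preserve the formulas.

\begin{lemma}\label{lem:patterns}
Let $\Phi=\{\varphi\}$.
\begin{enumerate}
\item If $\varphi$ has $\FOP_k$, then the family of initial segments of any linear order is admitted. Otherwise there is $\ell$ such that no admitted pattern contains an $\ell$-ladder.
\item If $\varphi$ has $\IP_k$, then $\calP(I)$ is admitted for every $I$. Otherwise admitted patterns have uniformly bounded $\VC$-dimension.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion of each part follows from Lemma \ref{lem:compact} and Definition \ref{def:fop}. In (1), a set of $r$ points is represented by $c_2,\dots,c_{r+1}$, so that the empty segment is included.

Suppose the relation given by $f:[\ell]^k\to[\ell]$ is not realized. If an admitted pattern had a ladder $(i_u,s_u)_{u\in[\ell]}$, then \eqref{eq:free} applied to $\bar t\mapsto s_{f(\bar t)}$ would realize it. In the same way, an admitted pattern shattering $n$ points realizes every subset of $[n]^{k+1}$.
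\end{proof}

\subsection{Modifying a system}

The following properties of $\calL_j$, for $j\in[k]$, are immediate from the definition.
\begin{itemize}
\item $\calL_j$ is closed under subformulas, first-order operations, and $Q_i$ for $i>j$.
\item $\calL_j$ contains $\calL_{j-1}$, and every formula in which $Q_j$ does not occur.
\item $Q_jx\,\theta\in\calL_j$ if and only if $\theta\in\calL_{j-1}$.
\end{itemize}
From now on, ``$\calL_j$-definable'' allows parameters.

\begin{lemma}\label{lem:change}
Let $\Ub$ be a system on $M$, and $j\in[k]$. Suppose $\Vb$ is obtained by replacing $U_j$ with an ultrafilter $V_j$ containing every $\calL_{j-1}$-definable member of $U_j$. Then every formula in $\calL_j$ has the same meaning in $(M,\Ub)$ and $(M,\Vb)$.
\end{lemma}
\begin{proof}
The $\calL_{j-1}$-definable sets are closed under complement, so $U_j$ and $V_j$ agree on them. Now induct on formulas in $\calL_j$. The only case to check is $Q_jx\,\theta$, and there $\theta\in\calL_{j-1}$.
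\end{proof}

\begin{lemma}\label{lem:LS}
Let $\Ub$ be a system on $M$, let $j\in[k]$, and let $A\subseteq M$ satisfy $A^{x_i}\in U_i$ for all $i>j$. Then there are $N\preceq M$ with $A\subseteq N$ and $|N|\leq|A|+|L|$, and a system $\Vb$ on $N$, such that the following hold.
\begin{enumerate}
\item For $i>j$, $V_i$ is the restriction of $U_i$.
\item Every formula in $\calL_j$ with parameters from $N$ has the same truth value in $(N,\Vb)$ as in $(M,\Ub)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $M$ by a predicate for each formula in $\calL_j$, and let $N$ be an elementary substructure of this expansion that contains $A$ and has size at most $|A|+|L|$. Define $V_i$ for $i>j$ by (1).

Let $i\leq j$. Consider the sets $\{a\in N^{x_i}:(M,\Ub)\models\theta(a,e)\}$, where $e$ is from $N$, $Q_ix\,\theta\in\calL_j$, and $(M,\Ub)\models Q_ix\,\theta(x,e)$. A finite conjunction of such formulas $\theta$ lies in $\calL_j$ and has a solution in $M$, hence in $N$. So these sets lie in some ultrafilter $V_i$.

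We obtain (2) by induction on formulas. The case of $\exists$ holds by elementarity, and that of $Q_i$ with $i>j$ holds because $N^{x_i}\in U_i$. For $Q_i$ with $i\leq j$, apply the choice of $V_i$ to $\theta$ or to $\neg\theta$.
\end{proof}

\section{Lower-order lists and freeness of fibres}\label{sec:lists}

In this section we prove part (1) of Theorem \ref{thm:transfer}, in a uniform form that we will need again in Section \ref{sec:fop}. We show that lower-order formulas can produce a list of candidates for a limit, so that the true limit is on the list and the candidates can be arranged freely on a grid.

We view a tuple $\chi=(\chi_1,\dots,\chi_r)$ of formulas as a function with values in $\{0,1\}^r$. Each $Q_i$ commutes with Boolean connectives. Hence, for fixed parameters, $Q_kx_k\cdots Q_1x_1(\chi=\sigma)$ holds for exactly one $\sigma$, namely the tuple of limits of the $\chi_i$. We call this $\sigma$ the limit of $\chi$.

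\begin{lemma}[List lemma]\label{lem:list}
Let $\chi(\xb;w)$ be an $r$-tuple of $L$-formulas, and $n\geq1$. There are lower-order formulas $\delta_\sigma(w)$, for $\sigma\in\{0,1\}^r$, such that the following hold for every system $\Ub$ on every $L$-structure $M$ and every $b\in M^w$, where
\[
\Sigma(b)=\{\sigma:(M,\Ub)\models\delta_\sigma(b)\}.
\]
\begin{enumerate}[label=\normalfont(\roman*)]
\item The limit of $\chi(\xb;b)$ belongs to $\Sigma(b)$.
\item For every $f:[n]^k\to\Sigma(b)$ there are $a_{j,t}\in M^{x_j}$ such that $\chi(a_{1,t_1},\dots,a_{k,t_k};b)=f(\bar t)$ for all $\bar t\in[n]^k$.
\end{enumerate}
\end{lemma}

The idea is to fix a list for $n$ generic slices, and then to show that each slice can be given any candidate value without changing that list. This extends to higher arity the argument by which one alternates between two invariant types with the same Morley sequence \cite{HP}.

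\begin{proof}
We proceed by induction on $k$. For $k=1$, take $\delta_\sigma(w)$ to be $\exists x_1\,(\chi(x_1;w)=\sigma)$.

Suppose $k\geq2$. Let $\bar y=(y_1,\dots,y_n)$ be copies of $x_k$, and put
\[
\chi'(x_1,\dots,x_{k-1};\bar y,w)=\big(\chi(x_1,\dots,x_{k-1},y_l;w)\big)_{l\in[n]} .
\]
This takes values in $\Gamma=(\{0,1\}^r)^n$. The induction hypothesis, for $\chi'$ and $n$, gives formulas $\delta'_\gamma(\bar y,w)\in\calL_{k-1}$ for $\gamma\in\Gamma$, with lists $\Sigma'(\bar y,w)$. For $D\subseteq\Gamma$, let $\beta_D(\bar y,w)$ be the Boolean combination of the $\delta'_\gamma$ which says that $\Sigma'(\bar y,w)=D$. For $0\leq l\leq n$ and $\sigma\in\{0,1\}^r$, define
\begin{align*}
\alpha_{D,l}(y_1,\dots,y_l,w)&:=Q_ky_{l+1}\cdots Q_ky_n\ \beta_D(\bar y,w),\\
\epsilon_\sigma(y,w)&:=Q_{k-1}x_{k-1}\cdots Q_1x_1\ \big(\chi(x_1,\dots,x_{k-1},y;w)=\sigma\big).
\end{align*}
The formulas $\alpha_{D,l}$ lie in $\calL_{k-1}$, and $Q_k$ does not occur in $\epsilon_\sigma$. So both are of lower order, and hence so is
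\[
\delta_\sigma(w):=\bigwedge_{D\subseteq\Gamma}\ \bigwedge_{l\in[n]}\forall y_1\dots y_{l-1}\Big(\alpha_{D,l-1}\rightarrow\exists y_l\big(\alpha_{D,l}\wedge\epsilon_\sigma(y_l,w)\big)\Big).
\]

We check (i). Let $\sigma$ be the limit of $\chi(\xb;b)$, so that $\epsilon_\sigma(y,b)$ holds for $U_k$-almost all $y$. If $\alpha_{D,l-1}(y_1,\dots,y_{l-1},b)$ holds, then $\alpha_{D,l}(y_1,\dots,y_l,b)$ holds for $U_k$-almost all $y_l$. Some $y_l$ satisfies both conditions, so $\delta_\sigma(b)$ holds.

We check (ii). The formulas $\beta_D$ form a finite partition, so we may fix $D$ such that $\alpha_{D,0}(b)$ holds. We claim that $\Sigma(b)^n\subseteq D$. Let $\gamma=(\sigma_1,\dots,\sigma_n)\in\Sigma(b)^n$. Using $\delta_{\sigma_l}(b)$ at step $l$, choose $e_1,\dots,e_n\in M^{x_k}$ in turn so that
\[
\alpha_{D,l}(e_1,\dots,e_l,b)\wedge\epsilon_{\sigma_l}(e_l,b)
\]
holds for each $l$. Then $\Sigma'(\bar e,b)=D$, since $\alpha_{D,n}=\beta_D$. Moreover, the limit of $\chi'(\,\cdot\,;\bar e,b)$ along $(U_1,\dots,U_{k-1})$ is $\gamma$. By (i) for $\chi'$, we have $\gamma\in D$, as claimed.

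Since $\alpha_{D,0}(b)$ holds, we may now fix a single $\bar e$ with $\Sigma'(\bar e,b)=D$. Given $f:[n]^k\to\Sigma(b)$, put
\[
f'(t_1,\dots,t_{k-1})=\big(f(t_1,\dots,t_{k-1},l)\big)_{l\in[n]} .
\]
By the claim, $f'$ takes values in $D$. By (ii) for $\chi'$, there are $a_{j,t}$ for $j<k$ on which $\chi'(\,\cdot\,;\bar e,b)$ agrees with $f'$. Setting $a_{k,l}=e_l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}(1)]
Fix $n$ and $(\varphi_1,c_1),\dots,(\varphi_r,c_r)\in\Phi(M)$. Apply Lemma \ref{lem:list} to $\chi=(\varphi_i(\xb;z_i))_{i\in[r]}$, with $b=(c_1,\dots,c_r)$. If $\Vb\sim\Ub$, then $\Sigma(b)$ is the same for $\Vb$ as for $\Ub$. So by (i), the restriction of each member of the fibre to these $r$ pairs lies in the one list $\Sigma(b)$. Now (ii) gives \eqref{eq:free}.
\end{proof}

\section{Free patterns and the construction of fibres}\label{sec:construct}

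In this section we prove part (2) of Theorem \ref{thm:transfer}. The difficulty is that lower-order formulas may use arbitrary parameters, so in a large model they can determine an ultrafilter completely. We therefore treat the ultrafilters one at a time. At each step we first shrink the model, so that few sets are definable, and only then choose the colouring that the next ultrafilter will see.

\begin{proof}[Proof of Theorem \ref{thm:transfer}(2)]
We begin by building a large grid. Put $J_k=I$, $S_k=S$ and $\mu_{k+1}=|I|+|L|$. For $j=k,\dots,2$, define
\[
\mu_j=\mu_{j+1}+|S_j|,\qquad J_{j-1}=\mu_j\times J_j,
\]
and let $S_{j-1}$ be the family of sets $g\subseteq J_{j-1}$ all of whose sections $\{e:(t,e)\in g\}$, for $t<\mu_j$, belong to $S_j$. An element of $J_j$ thus has the form $(t_{j+1},\dots,t_k,i)$.

By freeness and compactness, there is $M'\succeq M$ containing tuples $a_g$ for $g\in S_1$, and $b_{j,t}$ for $2\leq j\leq k$ and $t<\mu_j$, such that
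\begin{equation}\label{eq:grid}
M'\models\varphi_i(a_g,b_{2,t_2},\dots,b_{k,t_k};c_i)\iff(t_2,\dots,t_k,i)\in g .
\end{equation}
For $2\leq j\leq k$, fix an ultrafilter $W_j$ on $\mu_j$ all of whose members have size $\mu_j$. For $j\in[k]$, let $A_j$ be the set of coordinates of the tuples $c_i$ and of the tuples $b_{m,t}$ with $m>j$. Note that $|A_j|\leq\mu_{j+1}$.

Call $(N,\Ub)$ \emph{$j$-standard} if $A_j\subseteq N\preceq M'$ and, for each $m>j$, $U_m$ is the image of $W_m$ under $t\mapsto b_{m,t}$. For $e=(t_{j+1},\dots,t_k,i)\in J_j$, put
\[
\psi^j_e(x_j):=Q_{j-1}x_{j-1}\cdots Q_1x_1\ \varphi_i(x_1,\dots,x_j,b_{j+1,t_{j+1}},\dots,b_{k,t_k};c_i).
\]
The quantifier $Q_j$ does not occur here, so $\psi^j_e\in\calL_j$. We say that $g\subseteq J_j$ is \emph{$j$-attainable} in $(N,\Ub)$ if the following sets together have the finite intersection property:
\begin{itemize}
\item the $\calL_{j-1}$-definable members of $U_j$;
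\item the sets defined by $\psi^j_e$ for $e\in g$, and by $\neg\psi^j_e$ for $e\in J_j\setminus g$.
\end{itemize}
We make two observations about this notion.

(a) Suppose $g$ is $j$-attainable. Extend these sets to an ultrafilter, and use it in place of $U_j$. By Lemma \ref{lem:change}, no formula in $\calL_j$ changes its meaning. In the new system, $Q_jx_j\,\psi^j_e$ holds if and only if $e\in g$.

(b) The $j$-attainability of $g$ is expressed by the sentences
\[
\forall v\Big(Q_jx_j\,\theta(x_j,v)\rightarrow\exists x_j\Big(\theta(x_j,v)\wedge\bigwedge_{e\in E\cap g}\psi^j_e\wedge\bigwedge_{e\in E\setminus g}\neg\psi^j_e\Big)\Big),
\]
where $\theta\in\calL_{j-1}$ and $E\subseteq J_j$ is finite. (For $j=1$, keep only the existential statement about the $\psi^1_e$.) These sentences lie in $\calL_j$ and have parameters in $A_j$. So by Lemma \ref{lem:LS} with $A=A_j$, any $j$-standard system can be replaced by one of size at most $\mu_{j+1}$ in which the same sets are $j$-attainable.

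\begin{claim}\label{cl:attain}
For each $j\in[k]$ there is a $j$-standard $(N,\Ub)$ with $|N|\leq\mu_{j+1}$ in which every $g\in S_j$ is $j$-attainable.
\end{claim}

By (b), we need not arrange the bound on $|N|$. For $j=1$, take $N=M'$ and any $U_1$. As $\calL_0$ is empty, \eqref{eq:grid} shows that $a_g$ witnesses the $1$-attainability of $g$.

Suppose $j<k$ and $(N,\Ub)$ is as in the claim for $j$. Write $\mu=\mu_{j+1}$. Let $\mathcal G$ be the family of sets $\{t<\mu:b_{j+1,t}\in Y\}$, where $Y$ is an $\calL_j$-definable member of $U_{j+1}$. Each set in $\mathcal G$ belongs to $W_{j+1}$, and so has size $\mu$. Since $|N|,|L|,|S_{j+1}|\leq\mu$, there are at most $\mu$ pairs $(G,s)\in\mathcal G\times S_{j+1}$. By transfinite recursion, choose pairwise distinct points $t_{G,s}\in G$, one for each pair. Let $f:\mu\to S_{j+1}$ be any function with $f(t_{G,s})=s$ for all pairs, and put
\[
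g=\{(t,e):e\in f(t)\}\in S_j .
\]
Apply (a) to $g$. The resulting system is still $j$-standard, hence $(j+1)$-standard, and it has the same $\calL_j$-definable sets and the same $U_{j+1}$. The formula $\psi^{j+1}_e(b_{j+1,t})$ is $Q_jx_j\,\psi^j_{(t,e)}$. So in the new system,
\[
\psi^{j+1}_e(b_{j+1,t})\text{ holds}\iff e\in f(t).
\]
Now let $s\in S_{j+1}$. A finite intersection of $\calL_j$-definable members of $U_{j+1}$ is again such a set. It therefore contains some $b_{j+1,t}$ with $f(t)=s$, and this tuple satisfies $\psi^{j+1}_e$ exactly for $e\in s$. Hence $s$ is $(j+1)$-attainable. This proves Claim \ref{cl:attain}.

Finally, take $j=k$ in the claim, so that $|N|\leq|I|+|L|$. For each $s\in S$, observation (a) gives $\Vb\sim\Ub$ such that $(\varphi_i,c_i)\in\lim_{\Vb}\Phi$ if and only if $i\in s$. This proves (2). The formula for $g_\Phi(\kappa)$ follows from (1) and (2), since $|\Phi(M)|\leq|M|+|L|$.
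\end{proof}

\section{The functional order property and definability}\label{sec:fop}

We now prove the results on single formulas. The main point is the implication (1)$\Rightarrow$(2) in Theorem \ref{thm:fop}. We follow Shelah's proof of definability by minimal rank, with the lists of Lemma \ref{lem:list} taking the place of consistency.

\begin{proof}[Proof of Theorem \ref{thm:fop}]
(1)$\Rightarrow$(2). Fix $\ell$ and $f:[\ell]^k\to[\ell]$ such that $\varphi$ does not realize $\{(\bar t,m):m\leq f(\bar t)\}$. Choose $d\geq1$ for $\ell$ as in Fact \ref{fact:classical}(1), and put $r=2^d-1$. Apply Lemma \ref{lem:list} with $n=\ell$ to $\chi=(\varphi(\xb;z_j))_{j\in[r]}$.

Let $\Ub$ be a system on $M\models T$, and let $X=\lim_{\Ub}\varphi$, which we identify with its indicator function. We view each list $\Sigma(\bar c)$, for $\bar c\in(M^z)^r$, as a family of subsets of $[r]$. By Lemma \ref{lem:list}(ii) and the choice of $f$, no list contains an $\ell$-ladder. So no list contains a $d$-tree.

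A \emph{sample} is a finite sequence $u$ of pairs $(e,\varepsilon)\in M^z\times\{0,1\}$. Call $u$ \emph{plausible} if for every $\bar c\in(M^z)^r$ there is $\sigma\in\Sigma(\bar c)$ such that $\sigma(j)=\varepsilon$ whenever $(c_j,\varepsilon)$ occurs in $u$. Subsequences of plausible samples are plausible. Write $\rk(u)\geq m$ if there are $c_\eta\in M^z$, for $\eta\in2^{<m}$, such that
\[
u^\frown\big((c_{\rho|i},\rho(i))\big)_{i<m}
\]
is plausible for every $\rho\in2^m$. For plausible $u$, let $\rk(u)$ be the greatest such $m$. Once $m$ and the length and labels of $u$ are fixed, the condition $\rk(u)\geq m$ is a first-order combination of the $\delta_\sigma$. It is thus a lower-order formula in the points of $u$, and this formula does not depend on $M$ or $\Ub$. We record three facts.
\begin{enumerate}[label=(\alph*)]
\item Every sample whose labels agree with $X$ is plausible. This is Lemma \ref{lem:list}(i).
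\item No sample has $\rk(u)\geq d$. Otherwise, let $\bar c$ enumerate the $r$ points $c_\eta$. Plausibility of each branch, applied to this $\bar c$, gives a $d$-tree in $\Sigma(\bar c)$.
\item If $\rk(u^\frown(c,0))\geq m$ and $\rk(u^\frown(c,1))\geq m$, then $\rk(u)\geq m+1$. For this, join the two trees at the root $c$.
\end{enumerate}

Start with $u$ empty. As long as there is $c$ with $\rk(u^\frown(c,X(c)))<\rk(u)$, append $(c,X(c))$ to $u$. By (a) and (b), this stops after fewer than $d$ steps. Let $m<d$ be the rank of the final $u$. Then $\rk(u^\frown(c,X(c)))\geq m$ for every $c$, and by (c) the opposite label does not have this property. Hence
\[
c\in X\iff\rk(u^\frown(c,1))\geq m .
\]
This is a lower-order definition whose parameters are the points of $u$. There are finitely many possibilities for $m$ and for the length and labels of $u$, so (2) holds.

(2)$\Rightarrow$(3) is trivial.

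(3)$\Rightarrow$(4). Each member of $\calF_\varphi(M,\Ub)$ is lower-order definable in $(M,\Vb)$ for some $\Vb\sim\Ub$, and hence in $(M,\Ub)$. There are at most $|M|+|L|$ such sets.

(4)$\Rightarrow$(5) holds because $\kappa<\ded\kappa$.

(5)$\Rightarrow$(1). If $\varphi$ has $\FOP_k$, then Lemma \ref{lem:patterns}(1) and Theorem \ref{thm:transfer} give $g_\varphi(\kappa)\geq\ded\kappa$ for all $\kappa\geq|L|$.

(1)$\Leftrightarrow$(6). By Lemma \ref{lem:patterns}(1) and Theorem \ref{thm:transfer}, $\varphi$ is $\NFOP_k$ if and only if there is a bound on the length of ladders in its fibres. Now apply Fact \ref{fact:classical}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Choose an ultrafilter $U_1$ on $M^x$ converging to the type of $a$ over $M$, and an ultrafilter $U_2$ on $M^y$ whose average type is $q$. The set in question is $\lim_{\Ub}\varphi$. The definition found above is a first-order combination of the formulas $\alpha_{D,l}$ and $\epsilon_\sigma$ from the proof of Lemma \ref{lem:list}. For $k=2$, the formula $\beta_D$ is first order, so $\alpha_{D,l}$ defines the trace of a formula with parameters in a Morley sequence of $q$. Each $\epsilon_\sigma$ is a Boolean combination of instances of the trace of $\varphi(a,y;z)$.
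\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nip}]
The first assertion and (2) follow from Lemma \ref{lem:patterns}(2) and Theorem \ref{thm:transfer}. If $\varphi$ is $\NIP_k$, then Fact \ref{fact:classical}(3) gives $g_\varphi(\kappa)\leq\ded\kappa$. If it also has $\FOP_k$, then equality holds by Theorem \ref{thm:fop}.
\end{proof}

Theorem \ref{thm:intro} is the conjunction of Theorems \ref{thm:fop} and \ref{thm:nip}.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose (1) holds, witnessed by $R\subseteq[n]^k$. Apply Lemma \ref{lem:list} to $\chi=\varphi$ and $n$. By (ii), no list in a model of $T$ contains both $0$ and $1$. By (i), the formula $\delta_1(z)$ then defines the limit, so (2) holds. Clearly (2) implies (3).

If (1) fails, then by Lemma \ref{lem:compact} the pattern $\{\emptyset,\{1\}\}$ on one point is admitted. By Theorem \ref{thm:transfer}(2), some fibre has at least two members, so (3) fails. The final assertion is the case of $k+1$ ultrafilters and empty $z$.
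\end{proof}

\section{The six stability functions}\label{sec:six}

In this section $L$ is countable, and we prove Theorem \ref{thm:six}. By Theorem \ref{thm:transfer}, it is enough to count the members of admitted patterns. Once this reduction is made, the ideas are those of the classical case \cite{ShCT,K1,K2}. We give complete arguments, since admitted patterns are not presented as the type spaces of a single theory.

Let $(I,S)$ be a pattern, and put $I_\varphi=\{i:\varphi_i=\varphi\}$. The \emph{$\varphi$-classes} of $O\subseteq S$ are the classes of the relation of having the same trace on $I_\varphi$. Given a cardinal $\nu$, we say that $O$ is \emph{$()$-branching} if it is nonempty. We say it is \emph{$(\psi_0,\dots,\psi_{N-1})$-branching} if more than $\nu$ of its $\psi_0$-classes are $(\psi_1,\dots,\psi_{N-1})$-branching. The following lemma is a partition argument for trees of the kind studied in \cite{RS}.

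\begin{lemma}\label{lem:tree}
Suppose $\nu$ is infinite, $\nu=\nu^{\aleph_0}\leq\lambda<|S|$, and $S$ has at most $\lambda$ many $\varphi$-classes for each $\varphi\in\Phi$. Then there is a sequence $(\psi_n)_{n<\omega}$ in $\Phi$ such that $S$ is $(\psi_0,\dots,\psi_{N-1})$-branching for every $N$.
\end{lemma}
\begin{proof}
Call $O\subseteq S$ \emph{large} if $|O|>\lambda$. We claim that every large $O$ has more than $\nu$ large $\varphi$-classes for some $\varphi$. Suppose not. Deleting all non-large $\varphi$-classes, for all $\varphi$, removes at most $\lambda$ members. Each remaining member is determined by its classes, so at most $\nu^{\aleph_0}\leq\lambda$ remain. This is a contradiction.

Suppose the lemma fails. For each $\bar\theta\in\Phi^\omega$, choose $N(\bar\theta)$ such that $S$ is not $(\theta_0,\dots,\theta_{N(\bar\theta)-1})$-branching. We construct large sets $S=O_0\supseteq O_1\supseteq\cdots$ and formulas $\psi_n$ with the following property.
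\begin{itemize}
\item[$(*)$] If $\bar\theta$ begins with $\psi_0,\dots,\psi_{n-1}$ and $N(\bar\theta)\geq n$, then $O_n$ is not $(\theta_n,\dots,\theta_{N(\bar\theta)-1})$-branching.
\end{itemize}
This holds for $n=0$. Given $O_n$, choose $\psi_n$ so that $O_n$ has more than $\nu$ large $\psi_n$-classes. Suppose $\bar\theta$ begins with $\psi_0,\dots,\psi_n$ and $N(\bar\theta)>n$. By $(*)$, at most $\nu$ of these classes are $(\theta_{n+1},\dots,\theta_{N(\bar\theta)-1})$-branching. There are at most $2^{\aleph_0}\leq\nu$ sequences $\bar\theta$, so some large class avoids all of these exceptions. Let it be $O_{n+1}$.

Now apply $(*)$ to $\bar\theta=(\psi_n)_{n<\omega}$ and $n=N(\bar\theta)$. It says that $O_n$ is empty, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Part (3) follows from Theorem \ref{thm:nip}. A member of a pattern is determined by its traces on the sets $I_\varphi$. So Theorems \ref{thm:fop} and \ref{thm:nip} give $h(\kappa)\leq\kappa^{\aleph_0}$ in case (1), and $\ded\kappa\leq h(\kappa)\leq(\ded\kappa)^{\aleph_0}$ in case (2).

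\emph{Case (1).} Suppose first that some admitted pattern has $|S|>\lambda:=|I|+2^{\aleph_0}$. We show that $h(\kappa)\geq\kappa^{\aleph_0}$ for all $\kappa$. By Theorem \ref{thm:fop}, Lemma \ref{lem:tree} applies with $\nu=2^{\aleph_0}$, and gives $(\psi_n)_{n<\omega}$. Let $I'$ be the set of triples $(\rho,\alpha,\beta)$ with $\rho\in\kappa^{<\omega}$ and $\alpha<\beta<\kappa$. Assign the formula $\psi_n$ to such a triple, where $n$ is the length of $\rho$. We seek sets $s_\eta\subseteq I'$, for $\eta\in\kappa^\omega$, such that the following hold.
\begin{itemize}
\item The family $\{s_\eta:\eta\in\kappa^\omega\}$ is admitted.
\item If $\alpha<\beta$, $\eta$ extends $\rho^\frown\alpha$, and $\eta'$ extends $\rho^\frown\beta$, then $s_\eta$ and $s_{\eta'}$ differ at $(\rho,\alpha,\beta)$.
\end{itemize}
This will give $\kappa^{\aleph_0}$ distinct sets on $\kappa$ points. By Lemma \ref{lem:compact}, both requirements are conjunctions of conditions on finitely many coordinates of the compact space $\calP(I')^{\kappa^\omega}$. It therefore suffices to meet them for $\eta$ in a finite set $H$.

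Choose $N$ so that the members of $H$ have distinct restrictions to $N$. Put $O_\emptyset=S$. For each $\rho=\eta|n$ with $\eta\in H$ and $n<N$, let the sets $O_{\rho^\frown\alpha}$, for the finitely many $\alpha$ that occur in $H$ after $\rho$, be distinct $\psi_n$-classes of $O_\rho$ which are $(\psi_{n+1},\dots,\psi_{N-1})$-branching. Choose a map $\pi:I'\to I$ preserving formulas, such that the classes $O_{\rho^\frown\alpha}$ and $O_{\rho^\frown\beta}$ differ at $\pi(\rho,\alpha,\beta)$ whenever both are defined. For $\eta\in H$, let $s_\eta$ be the pullback under $\pi$ of a member of $O_{\eta|N}$. These sets meet both requirements.

We may now assume that $h(\kappa)\leq\kappa+2^{\aleph_0}$ for all $\kappa$. If $h$ is not the function $\kappa$, then some admitted pattern has $|S|>\lambda:=|I|+\aleph_0$. Any $O\subseteq S$ of size greater than $\lambda$ is split by some $i\in I$ into two parts of size greater than $\lambda$. Otherwise, deleting the small part for each $i$ would remove at most $\lambda$ members and leave at most one. Iterating gives points $i_\rho$, for $\rho\in2^{<\omega}$, such that every finite branch of this tree is followed by a member of $S$. The closure of $S$ in $\calP(I)$ is admitted by Lemma \ref{lem:compact}, and it has $2^{\aleph_0}$ traces on the countably many points $i_\rho$. Thus $h(\kappa)=\kappa+2^{\aleph_0}$.

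\emph{Case (2).} If $h$ is not the function $\ded\kappa$, then there are an infinite $\mu$ and an admitted pattern with $|I|\leq\mu$ and $|S|>\ded\mu$. By Theorem \ref{thm:nip}, Lemma \ref{lem:tree} applies with $\nu=\mu^{\aleph_0}$ and $\lambda=\ded\mu$, and gives $(\psi_n)_{n<\omega}$.

Fix $N$ and $\ell$. We show by downward induction on $n\leq N$ that if $O$ is $(\psi_n,\dots,\psi_{N-1})$-branching, then there are points $i_{m,u}\in I_{\psi_m}$, for $n\leq m<N$ and $u\in[\ell]$, with the following property. For all $v_n,\dots,v_{N-1}\in[\ell]$, some $s\in O$ satisfies
\[
i_{m,u}\in s\iff u\leq v_m\qquad(n\leq m<N,\ u\in[\ell]).
\]
This is trivial for $n=N$. For $n<N$, more than $\mu$ of the $\psi_n$-classes of $O$ have such points for the levels $m>n$. There are at most $\mu$ choices for these points, so more than $\mu$ classes share the same choice. By Fact \ref{fact:classical}(2), the traces of these classes on $I_{\psi_n}$ contain an $\ell$-ladder. Its points serve as the $i_{n,u}$.

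Now let $D$ be a linear order of size at most $\kappa$ with $\gamma$ initial segments. Assign $\psi_n$ to the points of $\{n\}\times D$. By the previous paragraph and Lemma \ref{lem:compact}, the family of sets $\bigcup_n\{n\}\times D_n$, with each $D_n$ an initial segment of $D$, is admitted. Hence $h(\kappa)\geq\gamma^{\aleph_0}$.

If some such $\gamma$ equals $\ded\kappa$, we are done. Otherwise $\ded\kappa$ has uncountable cofinality, because a countable sum of linear orders has at least as many initial segments as each summand. Then every countable sequence in $\ded\kappa$ is bounded, so $(\ded\kappa)^{\aleph_0}$ is the supremum of the cardinals $\gamma^{\aleph_0}$. In both cases $h(\kappa)=(\ded\kappa)^{\aleph_0}$.

\emph{Examples.} Each of the six functions counts the $1$-types of some countable complete theory $T_0$ with infinite models \cite{K1,K2}. Let $T$ be $T_0$ in the language with a new $k$-ary function symbol $F$, and no new axioms. Let $\Phi$ consist of the formulas $\theta(F(\xb),z)$, where $\theta(u,z)$ is in the language of $T_0$. Since $F$ can be chosen arbitrarily on a finite grid, Lemma \ref{lem:compact} shows that a pattern is admitted for $\Phi$ exactly when it is admitted, with $k=1$, for the formulas $\theta(u,z)$ in $T_0$. By Theorem \ref{thm:transfer}, $h$ is therefore the stability function of $T_0$.
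\end{proof}

\end{document}
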